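# The Computational Price of Optimal Offline Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least conservative lower confidence bounds in offline reinforcement learning come from a robust Markov decision process whose uncertainty set is a non-rectangular likelihood ball. We study how much statistical efficiency must be given up in order to run in polynomial time, with no assumptions on coverage, mixing or the radius of the ball. We measure the loss by the factor by which the radius is inflated, which plays the role of a factor in the sample size. For optimizing a stationary policy under the average reward criterion with $S$ states and $A$ actions, we prove that a factor $S^{1-\varepsilon}$ is NP-hard to achieve even for constant $A$, whereas a rectangular relaxation achieves $SA+1$. The same construction yields a computational-statistical gap in tabular reinforcement learning at constant confidence. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, polynomial-time methods need $S^{1-\varepsilon}$ times more data to certify a reward of $\varepsilon$ than an unrestricted method needs to certify $1-\varepsilon$. For off-policy evaluation, in contrast, we give a polynomial-time algorithm whose loss is polylogarithmic and independent of $S$ and $A$. For discounted problems that may terminate there is no loss at all.

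## 1 Introduction

A policy that is learned from logged data must often be approved before it can be tried. Offline reinforcement learning therefore has to deliver a performance guarantee along with the policy. In *off-policy evaluation* the policy is given, and one seeks a lower confidence bound on its reward. In *offline policy optimization* one selects both the policy and the bound. The probability that the bound exceeds the true reward is called the *out-of-sample disappointment*.

For tabular Markov decision processes (MDPs), the standard approach applies pessimism to each state-action pair separately. Such methods rely on dynamic programming and have near-optimal worst-case sample complexity (Li et al., 2024; Zurek et al., 2025). This suggests that computation is no obstacle in the tabular setting, in contrast to reinforcement learning with function approximation (Kane et al., 2022). However, these methods guard against the event that all transition probabilities are misestimated at once, which can be very wasteful on a given data set.

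Li et al. (2025) ask for the best bound on every data set. For the long-run average reward, they show that the least conservative estimator whose disappointment decays at rate $\rho$ is the worst-case reward over a conditional relative entropy ball of radius $\rho$. They propose to maximize this estimator over stationary policies. The ball couples all rows of the transition kernel, and the running time guarantee of their evaluation algorithm is exponential in the size of the MDP. It thus remained open how close a polynomial-time method can come to the statistical optimum.

We answer this question in terms of an *inflation factor*. An algorithm has inflation factor $\kappa$ if its bound is valid for the ball of radius $\rho$ and, up to a small additive error, is at least as high as the best bound for the ball of radius $\kappa\rho$. For a fixed small disappointment the radius is inversely proportional to the sample size. Such an algorithm therefore matches the optimal method with $\kappa$ times more data.

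Our main contributions are the following.

- **Policy optimization has an almost linear price.** For stationary policies under the average reward criterion, an inflation factor of $S^{1-\varepsilon}$ is NP-hard to achieve, even with a constant number of actions and an additive error close to the whole reward range (Theorem 11). A rectangular relaxation achieves $SA+1$ (Proposition 8), so the exponent is optimal.
- **The price is paid in data.** A gap of $S^{1-\varepsilon}$ in sample complexity holds for all polynomial-time procedures, whether or not they use robust optimization, and at a constant confidence level (Theorem 12).
- **Evaluation has at most a polylogarithmic price.** The average reward of a given policy, and also the optimal average reward, can be bounded in polynomial time with additive error $\delta$ and inflation factor $O(\log^2(2+1/\rho+1/\delta))$ (Theorem 6).
- **Termination removes the price.** For discounted MDPs that may terminate, the robust problem is convex in logarithmic coordinates and has no duality gap, for every data set and every radius. A near-optimal stationary policy can be computed in polynomial time with no inflation (Theorem 13).

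The statistical optimality of relative entropy balls goes back to Van Parys et al. (2021) and Sutter et al. (2024). Rectangular robust MDPs are solved by dynamic programming (Iyengar, 2005; Nilim and El Ghaoui, 2005). Wiesemann et al. (2013) prove NP-hardness for general convex uncertainty sets and study rectangular approximations of likelihood regions. Further hardness and inapproximability results cover budgeted uncertainty (Mannor et al., 2012; Wu et al., 2024) and finite uncertainty sets (Kitamura et al., 2026). These reductions choose which deviations are allowed, whereas a likelihood ball lets every row deviate towards every state. They also do not concern sample complexity.

On the algorithmic side, the Frank-Wolfe method of Li et al. (2021) finds stationary points, and the Langevin method of Li et al. (2023) finds global optima in exponential time. The policy test of Ariu et al. (2026) searches over allocations of the divergence budget to the state-action pairs. Kumar et al. (2025) treat non-rectangular norm balls. Our evaluation algorithm borrows its outline from the continuous greedy method (Calinescu et al., 2011). The convexity used for terminating MDPs is classical (Kingman, 1961), and Cubuktepe et al. (2017) combine it with substochastic kernels to relax parameter synthesis problems. We show that this relaxation is exact for likelihood balls and yields optimal policies. To our knowledge, no polynomial computational-statistical gap was previously known for tabular offline reinforcement learning.

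**Structure.** Section 2 defines the estimators and recalls why they are optimal. Section 3 treats off-policy evaluation, and Section 4 treats offline policy optimization. Section 5 addresses discounted problems with termination.

**Notation.** For a probability vector $p$ and a vector $q\ge0$ of total mass at most one, $\mathsf D(p\|q)=\sum_y p(y)\log(p(y)/q(y))\in[0,\infty]$. We write $qh=\sum_y q(y)h(y)$, and $\mathbf 1_b$ denotes the point mass at $b$. Inequalities and scalar functions apply to vectors entrywise.

## 2 Likelihood Balls for Markov Decision Processes

### 2.1 Average Rewards

Let $\mathcal S$ and $\mathcal A$ be sets of $S$ states and $A$ actions. Put $\mathcal X=\mathcal S\times\mathcal A$, and let $r:\mathcal X\to[0,1]$ be a known reward function. A *subkernel* $P$ assigns to each $x\in\mathcal X$ a row $P_x\in\mathbb R_+^{\mathcal S}$ of mass at most one. It is a *kernel* if all rows have mass one. We write $(Ph)(x)=P_xh$.

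Let $\Pi$ be the set of randomized stationary policies. For a kernel $Q$, let $g^\pi(Q)$ be the long-run average reward of $\pi\in\Pi$ from the worst initial state, and let $g^\star(Q)=\max_{\pi\in\Pi}g^\pi(Q)$. For $u\in\mathbb R^{\mathcal X}$ define
$$\mathsf M^\pi u(s)=\sum_a\pi(a|s)u(s,a),\qquad \mathsf M^\star u(s)=\max_a u(s,a).$$
The symbol $\bullet$ stands for a policy or for $\star$.

**Lemma 1 (Bellman inequalities).** *Let $Q$ be a kernel, $\lambda\in\mathbb R$ and $\gamma\in(0,1)$.*

*(i) If $\mathsf M^\bullet(r+Qh)\le h+\lambda$ for some $h$, then $g^\bullet(Q)\le\lambda$. If $\mathsf M^\pi(r+Qh)\ge h+\lambda$ for some $h$, then $g^\pi(Q)\ge\lambda$.*

*(ii) If $g^\bullet(Q)<\lambda$, then $\mathsf M^\bullet(r+\gamma Qh)\le h+\lambda$ for some $h$ with $\min_s h(s)=0$.*

*Proof.* For (i), sum the inequality along a trajectory and take expectations. For (ii), let $v_\theta=\mathsf M^\bullet(r+\theta Qv_\theta)$ be the value function with discount factor $\theta$. Then $(1-\theta)\min_s v_\theta(s)\to g^\bullet(Q)$ as $\theta\uparrow1$ (Puterman, 2005, §§8.2 and 10.1). Choose $\theta\ge\gamma$ for which this quantity is at most $\lambda$, and set $h=v_\theta-\min_s v_\theta(s)$. ∎

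### 2.2 Statistically Optimal Estimators

The data consist of $T$ transitions drawn from an unknown kernel $Q$. The state-action pairs may be selected by any non-anticipating rule that does not depend on $Q$, for example by following a behavioral policy along one trajectory. Let $\widehat\xi_T$ be the empirical distribution of the state-action-next-state triples. It takes at most $n_T=(T+1)^{S^2A}$ values.

Any distribution $\xi$ on $\mathcal X\times\mathcal S$ factors as $\xi(x,y)=w_xp_x(y)$ with a kernel $p$, where we take $p_x$ uniform if $w_x=0$. For a subkernel $P$ define the convex cost
$$C_\xi(P)=\sum_{x:\,w_x>0}w_x\,\mathsf D(p_x\|P_x).$$
We omit $\xi$ when it is fixed. The robust values are
$$V^\bullet_\rho(\xi)=\inf\{g^\bullet(Q): Q\text{ a kernel},\ C_\xi(Q)\le\rho\},\qquad W_\rho(\xi)=\sup_{\pi\in\Pi}V^\pi_\rho(\xi)\le V^\star_\rho(\xi).$$
If $\xi$ is the stationary law of an irreducible state-action chain and $\pi>0$, then $V^\pi_\rho(\xi)$ is the estimator of Li et al. (2025, §5.1). The next proposition records the method-of-types argument behind its optimality.

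**Proposition 2 (Reliability and efficiency).** *The following hold for every kernel $Q$.*

*(i) $\mathbb P_Q(C_{\widehat\xi_T}(Q)>\rho)\le n_Te^{-\rho T}$.*

*(ii) If an estimator $\widetilde V$ satisfies $\mathbb P_{Q'}(\widetilde V>g^\bullet(Q'))\le\beta$ for all kernels $Q'$, then $\mathbb P_Q(\widetilde V>V^\bullet_\rho(\widehat\xi_T))\le n_Te^{\rho T}\beta$.*

*Proof.* Fix a realization $\xi$ with kernel $p$. Every event $E\subseteq\{\widehat\xi_T=\xi\}$ satisfies $\mathbb P_Q(E)=e^{-TC_\xi(Q)}\mathbb P_p(E)$, which gives (i). The same identity shows that $\mathbb P_Q(E)\le e^{\rho T}\mathbb P_{Q'}(E)$ whenever $C_\xi(Q')\le\rho$. Apply this to $E=\{\widehat\xi_T=\xi,\ \widetilde V>g^\bullet(Q')\}$, let $g^\bullet(Q')$ decrease to $V^\bullet_\rho(\xi)$, and sum over $\xi$. ∎

**Definition 3 (Inflation factor).** An evaluation algorithm has inflation factor $\kappa$ and error $\delta$ if its output satisfies $V^\bullet_{\kappa\rho}(\xi)-\delta\le\widehat V\le V^\bullet_\rho(\xi)$. A policy optimization algorithm has inflation factor $\kappa$ and error $\delta$ if it outputs $\widehat\pi\in\Pi$ and $\widehat V$ with $W_{\kappa\rho}(\xi)-\delta\le\widehat V\le V^{\widehat\pi}_\rho(\xi)$.

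By Proposition 2, the right radius for disappointment $\beta$ is about $\log(1/\beta)/T$ once $\log(1/\beta)$ dominates $\log n_T$. In this regime, inflating the radius by $\kappa$ amounts to dividing the sample size by $\kappa$.

All inputs are rational. In Sections 3 and 4, running times may depend polynomially on the bit length of the input, on $1/\rho$ and on $1/\delta$. For $\rho,\delta\ge1/T$, this is polynomial in the size of the MDP and of the data set. In these two sections we set
$$\gamma=\frac1{1+\rho},\qquad B=\frac1{1-\gamma}=1+\frac1\rho .$$
This discounting is cheap, because $C(\gamma P)=C(P)+\log(1+\rho)\le C(P)+\rho$. It is the reason why we need no mixing assumption.

## 3 Distributionally Robust Off-Policy Evaluation

Fix $\xi$, $\bullet$, $\rho>0$ and $\delta\in(0,1]$. Write $\mathsf M=\mathsf M^\bullet$, and set
$$m=1+\lceil\log(B/\delta)\rceil\ge2 .$$
Suppose that some unknown kernel $Q^*$ of cost at most $\rho$ has average reward below $\lambda$. We will find a kernel of cost $O(m^2\rho)$ with average reward at most $\lambda+2\delta$.

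The obstacle is the product of kernel and value function in the Bellman inequality. We linearize this product and take small steps. The next lemma turns a row of $Q^*$ into one whose effect is visible in the linearization at the current subkernel $P$.

**Lemma 4 (Damping a row).** *Let $p$ and $Q^*$ be probability vectors, and let $0\le P\le Q$ be vectors of mass at most one. Assume that $\mathsf D(p\|P)$ and $\Sigma=\mathsf D(p\|Q)+\mathsf D(p\|Q^*)$ are finite. Then there is a vector $0\le G\le Q^*$ such that*

*(i) $(Gd)^{m/(m-1)}\le P\big(d^{m/(m-1)}\big)$ for all vectors $d\ge0$;*

*(ii) $\mathsf D(p\|G)\le\mathsf D(p\|P)+14m\Sigma$.*

*Proof.* After appending a coordinate on which $p$, $P$ and $Q^*$ vanish, we may assume that $Q$ has mass one. On the support of $Q$ define
$$\ell=\log(Q^*/Q),\qquad u=\min\{\ell,1/m\},\qquad Z=\max\{1,Q(e^{mu})\}.$$
Set $G(y)=Z^{-1/m}P(y)e^{u(y)}$ on this support and $G(y)=0$ elsewhere. Then $G\le Q^*$. Hölder's inequality gives (i), because $P(e^{mu})\le Z$.

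To prove (ii), note that
$$\mathsf D(p\|G)-\mathsf D(p\|P)=\frac{\log Z}m+\mathsf D(p\|Q^*)-\mathsf D(p\|Q)+p\big((\ell-1/m)_+\big).\tag{1}$$

We first bound $Z$. Since $z=e^{u/2}$ is at most $e^{1/(2m)}$, Taylor's theorem yields
$$e^{mu}=z^{2m}\le1+2m(z-1)+2em^2(z-1)^2 .$$
We have $Qz\le\sum_y\sqrt{Q(y)Q^*(y)}\le1$. The Hellinger bound $\|\sqrt p-\sqrt q\|_2^2\le\mathsf D(p\|q)$ and the triangle inequality give
$$Q\big((z-1)^2\big)\le\|\sqrt Q-\sqrt{Q^*}\|_2^2\le2\Sigma .$$
Hence $\log Z\le4em^2\Sigma\le11m^2\Sigma$.

It remains to bound the last term of (1). On the support of $p$ write $\ell=v^*-v$, where $v=\log(Q/p)$ and $v^*=\log(Q^*/p)$. The function $\phi(v)=e^v-1-v$ satisfies $p\phi(v)+p\phi(v^*)\le\Sigma$. For $\theta>-1$, Fenchel's inequality gives
$$\theta v-\phi(v)\le(1+\theta)\log(1+\theta)-\theta\le\theta^2 .$$
Taking $\theta=\pm1/(2m)$ shows that $|v|\le2m\phi(v)+1/(2m)$, and likewise for $v^*$. The last term of (1) is therefore at most $2m\Sigma$. In total, (1) is at most $(13m+1)\Sigma$. ∎

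The loss in (ii) depends on the dominating vector $Q$ and not on $P$. We therefore maintain two subkernels $P\le Q$ and use the potential
$$\Gamma(P,Q)=C(P)+14m\,C(Q).$$
When a row of $Q$ is replaced by the row of $Q^*$, the potential it releases pays for the part of the loss that depends on $Q$. This keeps the losses from compounding.

Given a level $\lambda\ge0$, a state $b$, a subkernel $P$ and a vector $h\in[0,B]^{\mathcal S}$, let $\mathcal F(\eta)$ be the polytope of all triples $(P',Q',f)$ such that $P'\le Q'$ are subkernels and
$$0\le f\le h,\qquad f(b)\le\tfrac56h(b),\qquad \mathsf M\big(r+\gamma Pf+\gamma(P'-P)h\big)\le f+\lambda+\eta .\tag{2}$$

**Lemma 5 (Existence of a cheap descent direction).** *Let $Q^*$ be a kernel with $C(Q^*)\le\rho$. Let $h^*\ge0$ satisfy $h^*(b)=0$ and $\mathsf M(r+\gamma Q^*h^*)\le h^*+\lambda$. Let $P\le Q$ be subkernels with $\Gamma(P,Q)<\infty$. Let $h\in[0,B]^{\mathcal S}$ and $\eta\ge0$ satisfy $h(b)\ge\delta$ and*
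$$\mathsf M(r+\gamma Ph)\le h+\lambda+\eta .\tag{3}$$
*Then some $(P',Q',f)\in\mathcal F(\eta)$ satisfies $\Gamma(P',Q')\le\Gamma(P,Q)+28m\rho$.*

*Proof.* Define $\psi(y)=\frac y2(y/B)^{1/(m-1)}$ on $[0,B]$. Extend it by zero to the left and along its tangent to the right. Then $\psi$ is convex, non-decreasing and $1$-Lipschitz. Consequently,
$$\Psi(y,z)=y-\psi(y-z)$$
is concave and non-decreasing in both arguments. It also satisfies $\Psi(0,0)=0$ and $\Psi(y+c,z+c)=\Psi(y,z)+c$.

Set $d=(h-h^*)_+$ and $f=h-\psi(d)=\Psi(h,h^*)$. Then $0\le f\le h$. Since $d(b)=h(b)\ge\delta$ and $m-1\ge\log(B/\delta)$, we have $\psi(d(b))\ge h(b)/(2e)\ge h(b)/6$. The first two constraints in (2) therefore hold.

For $w_x>0$ let $G_x$ be the vector that Lemma 4 provides for row $x$, and for $w_x=0$ let $G_x=0$. Set $(P'_x,Q'_x)=(G_x,Q^*_x)$ if $G_xh<P_xh$, and $(P'_x,Q'_x)=(P_x,Q_x)$ otherwise. By Lemma 4(ii), replacing row $x$ raises $\Gamma$ by at most $28m\,w_x\mathsf D(p_x\|Q^*_x)$. This proves the bound on $\Gamma$.

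It remains to verify the last constraint in (2). From $Q^*_xh^*\ge G_xh^*\ge G_xh-G_xd$ we obtain
$$P_xh-Q^*_xh^*\le G_xd+(P_x-P'_x)h,$$
and the last term is non-negative. The monotonicity and Lipschitz continuity of $\psi$ and Lemma 4(i) then give
$$\psi(P_xh-Q^*_xh^*)\le P_x\psi(d)+(P_x-P'_x)h .$$
Equivalently, $Pf+(P'-P)h\le\Psi(Ph,Q^*h^*)$. Concavity and $\Psi(0,0)=0$ imply $\gamma\Psi(y,z)\le\Psi(\gamma y,\gamma z)$. Thus
$$\begin{aligned}
\mathsf M\big(r+\gamma Pf+\gamma(P'-P)h\big)&\le\mathsf M\,\Psi(r+\gamma Ph,\ r+\gamma Q^*h^*)\\
&\le\Psi\big(\mathsf M(r+\gamma Ph),\ \mathsf M(r+\gamma Q^*h^*)\big)\\
&\le\Psi(h+\lambda+\eta,\ h^*+\lambda+\eta)=f+\lambda+\eta .
\end{aligned}$$
The second inequality follows from Jensen's inequality for $\mathsf M^\pi$ and from monotonicity for $\mathsf M^\star$. ∎

Algorithm 1 follows these directions with step size $t=1/\lceil12mB/\delta\rceil$.

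**Algorithm 1** Continuous greedy search for an adverse kernel

*Input:* a level $\lambda\ge0$ and a state $b$.

1. Initialize $P=Q=p$, $h\equiv B$ and $\eta=0$.
2. While $h(b)>\delta$, and for at most $6m/t$ iterations:
   - Find $(P',Q',f)\in\mathcal F(\eta+tB)$ with $\Gamma(P',Q')\le\inf_{\mathcal F(\eta)}\Gamma+\rho$. If $\mathcal F(\eta)$ is empty, the algorithm may instead report failure.
   - Set $(P,Q,h)\leftarrow(1-t)(P,Q,h)+t(P',Q',f)$ and $\eta\leftarrow\eta+2t^2B$.
3. Report success if $h(b)\le\delta$ and $C(P)$, evaluated to accuracy $\rho$, is at most $175m^2\rho$.

**Theorem 6 (Evaluation with polylogarithmic inflation).** *Let $\kappa=176m^2$. For every $\xi$, $\rho>0$, $\delta\in(0,1]$ and $\bullet\in\Pi\cup\{\star\}$, one can compute in polynomial time a number $\widehat V$ with*
$$V^\bullet_{\kappa\rho}(\xi)-3\delta\le\widehat V\le V^\bullet_\rho(\xi).$$

*Proof.* We first show that (3) holds throughout Algorithm 1. It holds initially because $1+\gamma B=B$. After an update, the product $Ph$ becomes
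$$(1-t)Ph+t\big(Pf+(P'-P)h\big)+t^2(P-P')(h-f),$$
and the last term is at most $t^2B$. Since $\mathsf M$ is convex and monotone, (3) persists with error $(1-t)\eta+t(\eta+tB)+t^2B=\eta+2t^2B$. At all times, $0\le h\le B$ and $\eta\le12mtB\le\delta$.

*If the algorithm succeeds, then $V^\bullet_{\kappa\rho}\le\lambda+2\delta$.* Complete $\gamma P$ to a kernel $\widetilde Q$ by sending all missing mass to $b$. Then $C(\widetilde Q)\le175m^2\rho+2\rho\le\kappa\rho$ and $\widetilde Qh\le\gamma Ph+\delta$. By (3) and Lemma 1(i), $g^\bullet(\widetilde Q)\le\lambda+2\delta$.

*If $V^\bullet_\rho<\lambda$, then the algorithm succeeds for some $b$.* Choose $Q^*$ with $C(Q^*)\le\rho$ and $g^\bullet(Q^*)<\lambda$. Lemma 1(ii) supplies $h^*$ and $b$ as required by Lemma 5. Initially $\Gamma=0$. By Lemma 5 and convexity, each iteration raises $\Gamma$ by at most $29tm\rho$. Hence $C(P)\le\Gamma(P,Q)\le174m^2\rho$ throughout. Each iteration multiplies $h(b)$ by at most $1-t/6$, and $B(1-t/6)^{6m/t}\le Be^{-m}\le\delta$.

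Now run the algorithm for all $b$ and for $\lambda=0,\delta,2\delta,\dots$, and let $\lambda^*$ be the first level at which it succeeds. Then $\lambda^*\le1+\delta$, and the two claims show that $\widehat V=\lambda^*-\delta$ satisfies the stated bounds.

Finally, we implement the search in step 2. Take any point of $\mathcal F(\eta)$ and mix both of its subkernels with $p$, giving $p$ the weight $t/2$. This does not increase $\Gamma$, and the result lies in $\mathcal F(\eta+tB/2)\cap\{P'\ge tp/2\}$. On this rational polytope, $\Gamma$ is convex and has a Lipschitz constant of polynomial size. The ellipsoid method minimizes it to accuracy $\rho/2$ in polynomial time or finds that the polytope is empty (Grötschel et al., 1988).

We then round all coordinates down to a fixed grid of polynomial bit length. The grid can be chosen so that $\Gamma$ grows by at most $\rho/2$ and the last constraint in (2) loses at most $tB/2$. The other constraints are preserved. The bit length of the iterates then grows only linearly with the number of iterations. ∎

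Combining Theorem 6 with Proposition 2 gives a statistical guarantee.

**Corollary 7 (Statistical efficiency of $\widehat V$).** *Applied to $\widehat\xi_T$, the estimator $\widehat V$ has disappointment at most $n_Te^{-\rho T}$. Let $\widetilde V$ be any estimator with disappointment at most $e^{-(\kappa+1)\rho T}$ under all kernels. Then $\mathbb P_Q(\widetilde V>\widehat V+3\delta)\le n_Te^{-\rho T}$ for every $Q$.*

For $\rho,\delta\ge1/T$ we have $\kappa=O(\log^2T)$. The case $\bullet=\star$ also has an operational meaning. If all kernels in the ball are weakly communicating, then $V^\star_\rho$ is the best robust value of policies that keep learning after deployment (Wang and Si, 2026).

## 4 Distributionally Robust Offline Policy Optimization

We now ask for a stationary policy, as Li et al. (2025) do. We first record what a rectangular relaxation achieves, and then show that it can hardly be improved.

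### 4.1 Rectangular Relaxation

**Proposition 8 (Optimization with linear inflation).** *There is a polynomial-time policy optimization algorithm with inflation factor $SA+1$ and error $2\delta$.*

*Proof.* For $v\in\mathbb R^{\mathcal S}$, let $\underline v(x)$ be the minimum of $qv$ over all probability vectors $q$ with $w_x\mathsf D(p_x\|q)\le\rho$, where the constraint is void if $w_x=0$. Robust value iteration (Iyengar, 2005; Nilim and El Ghaoui, 2005) finds in polynomial time a vector $v$ and a policy $\pi$ with
$$v-\delta\le\mathsf M^\pi(r+\gamma\underline v)\le\mathsf M^\star(r+\gamma\underline v)\le v+\delta .$$
Let $b$ minimize $v$, and put $\lambda=(1-\gamma)v(b)$. Every kernel with $C(Q)\le\rho$ satisfies $Qv\ge\gamma\underline v+\lambda$. Hence $V^\pi_\rho\ge\lambda-\delta$ by Lemma 1(i).

Let $q_x$ attain $\underline v(x)$, and set $\widetilde Q_x=\gamma q_x+(1-\gamma)\mathbf 1_b$. Then $C(\widetilde Q)\le(SA+1)\rho$ and $\widetilde Qv=\gamma\underline v+\lambda$. Hence $W_{(SA+1)\rho}\le g^\star(\widetilde Q)\le\lambda+\delta$. Output $\pi$ and $\lambda-\delta$. ∎

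### 4.2 Hard Instances

Fix $\varepsilon\in(0,1/2)$, a rational $\sigma\in(0,\varepsilon/11]$ and an integer $c\ge12/\varepsilon$. We use the PCP theorem (Arora and Safra, 1998; Arora et al., 1998) in the graph form of Feige et al. (1996). It provides a constant $A=A(\sigma)\ge2$ for which the following problem is NP-hard. Given a graph whose $N$ vertices are partitioned into blocks of size $A$, distinguish between:

- **YES:** some independent set contains exactly one vertex of every block;
- **NO:** every independent set meets at most a fraction $\sigma$ of the blocks.

We may assume that the graph has an edge. By taking disjoint copies, we may also assume that $N$ exceeds any given constant, and we do so without further mention.

Set $K=N^c$ and $\alpha=K^{-5}$. The MDP has $A$ actions and $K$ *layers*. Its states and its kernel $p$ are as follows.

- Each vertex $i$ and layer $k$ have a *corridor* of states $(i,k,1),\dots,(i,k,N)$. All actions move one step forward, and the last state leads to the hub.
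- Each edge $\{i,i'\}$ and layer $k$ have a *ramp* of $N$ states. All actions move one step forward. At the last state, action 1 enters corridor $(i,k)$ and all other actions enter corridor $(i',k)$.
- Each block has a *choice state*. Action $a$ enters the corridor of the $a$-th vertex of the block, in a uniformly random layer.
- There is one *hub*. With probability $1-\sigma$ it leads to a uniformly random choice state, and otherwise to the start of a uniformly random ramp.

Action 1 in a corridor state earns reward 1, and we call these state-action pairs *rare*. All other pairs earn 0 and are called *common*. The behavioral policy $\pi_0$ takes a rare action with probability $\alpha$ and is otherwise uniform. Each common action then has probability at least $1/A$.

The data say little about any single rare action, but they do control the average over $K$ layers. A policy can therefore rely on rare actions after a choice state. A ramp, however, leads to only two corridors. If the policy relies on rare actions in both, a small perturbation of the kernel can trap the process on the ramp. The corridors in use must thus form an independent set.

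We will need some size estimates. The number of states satisfies $N^2K\le S\le N^3K$, and therefore
$$S^{1-\varepsilon}\le K/N^9.\tag{4}$$
Call the passage from one visit of the hub to the next a *tour*. Under $p$, a tour has length $N+2$ or $2N+1$. Under $\pi_0$, it visits any given state with probability at least $\sigma/(N^2K)$, and any given corridor with probability at most $1/K$. The stationary state-action-next-state distribution $\xi$ of $(\pi_0,p)$ thus has weights
$$\frac{\alpha}{N^4K}\le w_x\le\frac{\alpha}{NK}\quad(x\text{ rare}),\qquad w_x\ge\frac1{N^4K}\quad(x\text{ common}).\tag{5}$$

For a kernel $Q$, let $d_x=\frac12\|Q_x-p_x\|_1$. We call $Q$ *benign* if $d_x\le\sigma/N$ for all common $x$ and $\sum_{x\text{ rare}}d_x\le\sigma K$.

In a YES instance with independent set $I$, define a deterministic policy $\pi_I$ as follows. At choice states it selects the vertex in $I$. At the end of a ramp it selects an endpoint outside $I$. It takes action 1 in the corridors of vertices in $I$, and action 2 in all remaining states.

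**Lemma 9 (Completeness).** *If $Q$ is benign and $\pi$ agrees with $\pi_I$ with probability at least $1-\sigma/N$ in every state, then $g^\pi(Q)\ge1-11\sigma$.*

*Proof.* Define $f=0$ at the hub and $f=1-4\sigma N$ at the choice states. On ramps and on the corridors of vertices outside $I$, let $f$ be the number of steps to the hub under $p$. For $i\in I$ let
$$f(i,k,l)=\min\Big\{2N,\ \sum_{l'=l}^N\big(3Nd_{((i,k,l'),1)}-7\sigma\big)\Big\}.$$
Then $-N\le f\le2N$, so $Q_xf\le p_xf+3Nd_x$ for all $x$. We claim that
$$1-r(x)+Q_xf\le f(s)+7\sigma\qquad\text{for all }x=(s,\pi_I(s)).\tag{6}$$

For rare $x$, this follows from $r(x)=1$ and $Q_xf\le\min\{2N,\ p_xf+3Nd_x\}$. For common $x$ we have $3Nd_x\le3\sigma$, so it suffices to show that $1+p_xf\le f(s)$.

- On ramps and on corridors outside $I$, this holds with equality.
- At a choice state, averaging over the layers gives $p_xf\le3\sigma N-7\sigma N$, because $Q$ is benign.
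- At the hub, $1+p_xf=1+2\sigma N+(1-\sigma)(1-4\sigma N)\le2-\sigma N\le0$.

This proves (6). Every other action satisfies $1-r(x)+Q_xf\le f(s)+4N$. Hence $\mathsf M^\pi(1-r+Qf)\le f+11\sigma$, and Lemma 1(i) applies with $h=-f$. ∎

We say that a policy $\pi$ *uses* corridor $(i,k)$ if $\sum_l\pi(1|(i,k,l))\ge\sigma N$. A ramp is a *conflict* of $\pi$ if $\pi$ uses both corridors behind it.

An *attack* $\mathcal R$ is a set of ramps with at most one ramp in each layer. The kernel $Q^{\mathcal R}$ agrees with $p$ except at the rare pairs in the two corridors behind each ramp of $\mathcal R$. These *attacked pairs* move forward with probability $1/2$, and otherwise lead to the start of that ramp.

**Lemma 10 (Soundness).** *The following hold for every $\pi\in\Pi$.*

*(i) In a NO instance, if $g^\pi(p)>4\sigma$, then at least $\sigma K$ layers contain a conflict of $\pi$.*

*(ii) If $\mathcal R$ contains a conflict of $\pi$, then $g^\pi(Q^{\mathcal R})\le\sigma$.*

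*Proof.* Under both kernels, every policy reaches the hub from every state. The average reward is thus the expected reward of a tour divided by its expected length.

For (i), suppose that fewer than $\sigma K$ layers contain a conflict. In every other layer, the vertices of the used corridors form an independent set, which meets at most a fraction $\sigma$ of the blocks. A tour takes a ramp with probability $\sigma$. Otherwise, its block and its layer are independent and uniform. It therefore enters a used corridor with probability at most $3\sigma$. Its expected reward is at most $3\sigma N+\sigma N$, and its length exceeds $N$. Hence $g^\pi(p)\le4\sigma$.

For (ii), let $Y$ count the visits of a tour to the starts of ramps in $\mathcal R$. A tour enters the conflicting ramp with probability at least $\sigma/(N^2K)$. Each passage through a corridor $(i,k)$ behind it reaches the hub with probability
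$$\prod_{l=1}^N\big(1-\tfrac12\pi(1|(i,k,l))\big)\le e^{-\sigma N/2},$$
and otherwise returns to the start of the ramp. Hence $\mathbb E[Y]\ge\sigma e^{\sigma N/2}/(N^2K)\ge N$.

Each play of an attacked pair causes a visit counted by $Y$ with probability $1/2$, so these pairs earn at most $2\mathbb E[Y]$ per tour in expectation. All other pairs earn at most $N$ per tour. Since a tour has length at least $NY$,
$$g^\pi(Q^{\mathcal R})\le\frac{N+2\mathbb E[Y]}{N\,\mathbb E[Y]}\le\frac3N\le\sigma .\qquad∎$$

### 4.3 The Computational-Statistical Gap

**Theorem 11 (Inapproximability of $W_\rho$).** *For every $\varepsilon\in(0,1/2)$ there is a constant number of actions for which it is NP-hard to distinguish the following two cases.*

*(a) $V^\pi_{S^{1-\varepsilon}\rho}(\xi)\ge1-\varepsilon$ for some $\pi\in\Pi$ with $\pi\ge1/S$.*

*(b) $V^\pi_\rho(\xi)\le\varepsilon$ for all $\pi\in\Pi$.*

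*This holds even if $1/\rho$ is polynomial in $S$ and $\xi$ is the stationary law of an irreducible chain. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time policy optimization algorithm has inflation factor $S^{1-\varepsilon}$ and error below $1-2\varepsilon$.*

*Proof.* Take the instance of Section 4.2, and set $\rho=2\alpha/K$ and $\rho'=\sigma\alpha/N^4$. By (4), $\rho'\ge S^{1-\varepsilon}\rho$.

Consider a YES instance and a kernel $Q$ with $C(Q)\le\rho'$. For rare $x$, the row $p_x$ is a point mass, so $\mathsf D(p_x\|Q_x)=-\log(1-d_x)\ge d_x$. By (5),
$$\sum_{x\text{ rare}}d_x\le\rho'N^4K/\alpha=\sigma K .$$
For common $x$, Pinsker's inequality and (5) give $2d_x^2\le\sigma\alpha K\le2\sigma^2/N^2$. Thus $Q$ is benign. Lemma 9 gives (a) for the policy that puts probability $1/S$ on each action not chosen by $\pi_I$.

In a NO instance, Lemma 10(i) shows that any $\pi$ with $g^\pi(p)>4\sigma$ has a conflict. By (5), attacking this single ramp costs at most $2N\cdot\frac{\alpha}{NK}\log2\le\rho$. Lemma 10(ii) now gives (b). ∎

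Theorem 11 concerns one particular optimization problem. We next show that no other method avoids the difficulty, even when the confidence level is constant.

A *procedure* is a randomized algorithm that receives the labeled sets $\mathcal S$ and $\mathcal A$, the reward function, the behavioral policy and one trajectory. It returns $\widehat\pi\in\Pi$ and $\widehat V\in\mathbb R$. It is *$\beta$-reliable* if $\mathbb P_Q(\widehat V>g^{\widehat\pi}(Q))\le\beta$ for all inputs, sample sizes and kernels $Q$. On a given instance, it *certifies $v$ from $T$ samples* if $\widehat V\ge v$ with probability at least $1/2$ on a trajectory of length $T$.

**Theorem 12 (Gap in sample complexity).** *Fix $\varepsilon\in(0,1/2)$ and $\beta\in(0,1/5]$. There is a family of irreducible instances with a constant number of actions, each with a sample size $T_0$ polynomial in $S$, such that the following hold.*

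*(i) Some $\beta$-reliable procedure certifies $1-\varepsilon$ from $T_0$ samples on every instance.*

*(ii) Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every polynomial-time $\beta$-reliable procedure needs more than $S^{1-\varepsilon}T_0$ samples to certify $\varepsilon$ on infinitely many instances.*

*Proof.* The family consists of the MDPs built from all sufficiently large YES graphs, with true kernel $p$, behavioral policy $\pi_0$ and the hub as initial state. Set $T_0=N^4/\alpha$. The state labels describe the graph and its blocks. Every procedure can therefore compute $p$, but it must remain reliable when the true kernel differs from $p$.

For (i), the procedure finds $I$ by exhaustive search and sets $\nu=\lceil\log(1/\beta)/(\sigma\alpha K)\rceil\ge K^4$. It *accepts* if every state was left at least $\nu$ times and the first $\nu$ departures from every state pass two checks:

1. The empirical law of the action and the next state is within $\ell_1$-distance $\sigma/(AN)$ of its law under $(\pi_0,p)$.
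2. Every rare action led to the successor prescribed by $p$.

If it accepts, it returns $(\pi_I,1-\varepsilon)$. Otherwise, and on all inputs of a different form, it returns $\widehat V=0$.

We may generate the trajectory from independent i.i.d. lists of departures, one list for each state. The empirical law of the first $\nu$ entries of a list has expected $\ell_1$-error at most $\sqrt{AS/\nu}$. Its error thus exceeds $\sigma/(AN)$ with probability at most $q=AN\sqrt{AS/\nu}/\sigma$. Note that $Sq=O(N^{11/2}K^{-1/2})\to0$.

To prove reliability, let $Q$ be the true kernel.

- If $Q$ is benign, then the output is correct by Lemma 9.
- If $d_x>\sigma/N$ for a common pair $x=(s,a)$, then the departure laws at $s$ under $Q$ and $p$ are more than $2\sigma/(AN)$ apart. The first check passes with probability at most $q\le\beta$.
- If $\sum_{x\text{ rare}}d_x>\sigma K$, then the second check passes with probability at most $\prod_{x\text{ rare}}(1-\alpha d_x)^\nu\le e^{-\alpha\nu\sigma K}\le\beta$.

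Under $p$, the second check always passes and the first fails with probability at most $Sq$. The trajectory contains at least $T_0/(4N)$ complete tours. The number of departures from any given state therefore dominates a binomial variable with mean at least $\sigma N/(4\alpha K)\ge2\nu$. By Chernoff's bound, the procedure accepts with probability at least $1-Sq-Se^{-\nu/4}\ge1/2$.

For (ii), run any $\beta$-reliable procedure on the MDP built from a NO graph, with true kernel $p$ and $T\le S^{1-\varepsilon}T_0$. By (4), $T\le K/(\alpha N^5)$. Draw an attack $\mathcal R$ independently of this run, by selecting each layer independently with probability $N^3/K$ and choosing a uniform ramp in each selected layer. Since $\varepsilon>4\sigma$, Lemma 10(ii) shows that $\widehat V\ge\varepsilon$ implies one of four events.

1. *$\widehat V>g^{\widehat\pi}(p)$.* This has probability at most $\beta$.
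2. *$g^{\widehat\pi}(p)>4\sigma$, but $\mathcal R$ contains no conflict of $\widehat\pi$.* By Lemma 10(i), this has probability at most $(1-N/K)^{\sigma K}\le e^{-\sigma N}$.
3. *The trajectory contains an attacked pair.* This has probability at most $\alpha TN^3/K\le N^{-2}$.
4. *The trajectory contains no attacked pair, and $\widehat V>g^{\widehat\pi}(Q^{\mathcal R})$.* Such trajectories are equally likely under $p$ and under $Q^{\mathcal R}$. By reliability under $Q^{\mathcal R}$, this event has probability at most $\beta$.

Hence $\mathbb P(\widehat V\ge\varepsilon)\le2\beta+o(1)\le0.45$ for NO graphs.

Now suppose that a polynomial-time $\beta$-reliable procedure certifies $\varepsilon$ from some $T\le S^{1-\varepsilon}T_0$ samples on all but finitely many instances of the family. Given a graph, we can simulate $(\pi_0,p)$ and estimate $\mathbb P(\widehat V\ge\varepsilon)$ for each of the polynomially many values of $T$. This probability reaches $1/2$ for YES graphs and never exceeds $0.45$ for NO graphs. Thus $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

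The hard instances have an obvious optimal policy, which always takes the rare action. What is hard is finding a stationary policy whose quality the data can establish. The lower bounds do not cover policies that keep learning after deployment, to which Theorem 6 applies. The procedure in Theorem 12(i) also uses its knowledge of the behavioral policy, whereas the estimators in Theorem 11 do not.

## 5 Discounted Problems with Termination

The attacks of Section 4 return the process to a state of the adversary's choice, so a policy must withstand many different traps. If the process can terminate, then termination is the worst outcome for every policy. This changes the problem completely.

In this section, the rows of a kernel and the next states in $\xi$ range over $\mathcal S\cup\{\dagger\}$, where $\dagger$ is a known absorbing state with reward zero. Termination need not occur in the data. Let $\gamma\in(0,1)$ now be an arbitrary discount factor, and put $B=1/(1-\gamma)$. Let $J^\pi(Q)$ be the expected discounted reward from a fixed initial distribution.

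**Theorem 13 (Optimization without inflation).** *For every $\xi$ and $\rho>0$,*
$$\sup_{\pi\in\Pi}\ \min_{C(Q)\le\rho}J^\pi(Q)=\min_{C(Q)\le\rho}\ \max_{\pi\in\Pi}J^\pi(Q).\tag{7}$$
*The common value, up to error $\delta$, and a $\delta$-optimal policy can be computed in time polynomial in the bit length of the input, $B$ and $\log(1/\delta)$.*

*Proof.* Let $\mathcal Z$ be the convex set of all vectors $z$, indexed by the support of $\xi$, with
$$\sum_ye^{z(x,y)}\le1\quad\forall x,\qquad\sum_{x,y}\xi(x,y)\big(\log p_x(y)-z(x,y)\big)\le\rho .$$
It contains the cube of all $z$ with $\log p-\rho\le z\le\log p$. All its elements satisfy $-R\le z\le0$, where $R=(\rho+\log(S+1))/\xi_{\min}$ and $\xi_{\min}$ is the least positive entry of $\xi$.

Let $Q^z$ place mass $e^{z(x,y)}$ on each transition in the support of $\xi$ and send all remaining mass to $\dagger$. Then $C(Q^z)\le\rho$ for $z\in\mathcal Z$. Conversely, if $C(Q)\le\rho$, then $z=\log Q$, restricted to the support of $\xi$, lies in $\mathcal Z$. Since $Q^z\le Q$ on $\mathcal S$ and $r\ge0$, we have $J^\pi(Q^z)\le J^\pi(Q)$ for all $\pi$. Both minima in (7) may therefore be taken over $\{Q^z:z\in\mathcal Z\}$.

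For $\tau\ge0$ with $\tau\log A\le1$, let $J^\pi_\tau(z)$ be the value of $\pi$ under $Q^z$ when $\tau$ times the entropy of $\pi(\cdot|s)$ is added to the reward in each state $s\in\mathcal S$. Then $J_0^\pi\le J^\pi_\tau\le J^\pi_0+\tau B\log A$. Expanding over paths writes $J^\pi_\tau(z)$ as a non-negative combination of exponentials of linear functions of $z$. Hence $J^\pi_\tau$ and $F_\tau=\max_\pi J^\pi_\tau$ are convex on $\mathcal Z$.

For $\tau>0$, the maximum is attained by the policy $\pi_z(a|s)\propto e^{u_z(s,a)/\tau}$, where $u_z$ is the fixed point of the $\gamma$-contraction
$$u\mapsto r+\gamma Q^z\Big(\tau\log\sum_ae^{u(\cdot,a)/\tau}\Big)$$
and the function in parentheses is set to zero at $\dagger$ (Geist et al., 2019). At the fixed point this function takes values in $[0,2B]$. On $\mathcal S$, the rows of $Q^z$ and $Q^{z'}$ differ by at most $\|z-z'\|_\infty$ in $\ell_1$-norm. It follows that $\|u_z-u_{z'}\|_\infty\le2B^2\|z-z'\|_\infty$, and so
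$$\max_s\|\pi_z(\cdot|s)-\pi_{z'}(\cdot|s)\|_1\le4B^2\|z-z'\|_\infty/\tau .\tag{8}$$
Under any fixed kernel, the unregularized values of these two policies differ by at most $B^2$ times the left side of (8).

Now let $z\in\mathcal Z$ minimize $F_\tau$ up to an error $\zeta$. For $z'\in\mathcal Z$ and $t\in(0,1]$, put $z_t=(1-t)z+tz'$. Convexity gives
$$F_\tau(z)-\zeta\le F_\tau(z_t)=J_\tau^{\pi_{z_t}}(z_t)\le(1-t)F_\tau(z)+tJ^{\pi_{z_t}}_\tau(z').$$
Rearranging and using (8), we obtain
$$J_0^{\pi_z}(z')\ge F_\tau(z)-\tau B\log A-\frac{4B^4Rt}{\tau}-\frac\zeta t\qquad\forall z'\in\mathcal Z .$$
Choose $\tau$, then $t$, then $\zeta$ so that each error term is at most $\delta/3$. Then
$$\min_{\mathcal Z}J_0^{\pi_z}\ge F_\tau(z)-\delta\ge\min_{\mathcal Z}F_0-\delta .$$
Together with weak duality, this proves (7). It also shows that $\pi_z$ is $\delta$-optimal and that $F_\tau(z)$ is within $\delta$ of the common value.

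The numbers $\tau$, $t$ and $\zeta$ can be chosen with polynomial bit length. Iterating the contraction evaluates $F_\tau$ and $\pi_z$ in time polynomial in $B$ and the number of digits required. As $\mathcal Z$ lies between two known cubes, the ellipsoid method finds $z$ within the stated time (Grötschel et al., 1988). ∎

The proof of Proposition 2 applies unchanged to this model, with $n_T=(T+1)^{SA(S+1)}$ and with $\max_\pi J^\pi$ in place of $g^\bullet$. A reliable bound on the reward of any selected policy, stationary or not, is also a reliable bound on $\max_\pi J^\pi(Q)$. Proposition 2(ii) limits it by the right side of (7), and Theorem 13 attains that value, to any accuracy, with a stationary policy. For discounted problems with termination, statistically optimal offline reinforcement learning is therefore possible in polynomial time.
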